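\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\addtocounter{section}{-1}

\begin{document}

\title[Current Lie algebras and groups over noncommutative rings]{Current Lie algebras and groups over noncommutative rings: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


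\begin{abstract}
The purpose of this note is to give short proofs of the two main theorems of Berenstein and Retakh on Lie algebras and groups over noncommutative rings. The first computes the Lie subalgebra of $\FF\otimes A$ generated by $\FF\otimes\g$, for a perfect pair $\g\subset A$, in terms of the commutator filtration of $\FF$. We obtain it by summing one bracket over the cyclic shifts of a word, and we show that it applies whenever $\g=[\g,\g]$. The second describes the diagonal matrices that normalize this Lie algebra when $\g=sl_2$ acts irreducibly. We deduce it from a criterion valid for all invertible matrices, which also proves the conjecture stated at the end of their paper.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proofs of both main theorems of A.~Berenstein and V.~Retakh in \cite{BR}.

Let $\g$ be a Lie subalgebra of an associative algebra $A$, and let $\FF$ be a second associative algebra. Unless $\FF$ is commutative, the space $\FF\otimes\g\subset\FF\otimes A$ need not be closed under commutators. The Lie algebra that it generates is the \emph{noncommutative current Lie algebra} $(\g,A)(\FF)$ of \cite{BR}. The basic example is $sl_n(\FF)$, which comes from $sl_n(\kk)\subset M_n(\kk)$.

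The first main theorem \cite[Theorem 4.3]{BR} says that for every \emph{perfect} pair $(\g,A)$, in particular for semisimple $\g$,
\begin{equation}
\label{eq:intro}
(\g,A)(\FF)=\FF\otimes\g+\sum_{k\ge1}\Bigl(I_k\otimes[\g,\g^{k+1}]+[\FF,I_{k-1}]\otimes\g^{k+1}\Bigr).
\end{equation}
Here $\g^k$ is spanned by the products of $k$ elements of $\g$, and $\FF=I_0\supset I_1\supset\cdots$ is the commutator filtration studied by M.~Kapranov \cite{K}.

The original proof is the only one we know of. It has three stages, which we replace as follows.

In \cite{BR} the right hand side of \eqref{eq:intro} is first shown to be a Lie algebra, using bracket estimates for a two-parameter refinement of the filtration. It is enough to check its stability under brackets with the generators. This takes one line and needs no such estimates.

The reverse inclusion is proved there by induction on $k$, using a polarization lemma. We keep that induction, but replace polarization by a sum over the cyclic shifts of a word (Lemma \ref{le:cyclic}). Telescoping sums of this kind are familiar from cyclic homology. The three-letter identity $[ab,c]+[bc,a]+[ca,b]=0$, credited in \cite{BR} to C.~Reutenauer, is used there for the upper bound.

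Finally, perfectness is verified in \cite{BR} for the so-called strongly graded Lie algebras, by an analysis of products of weight spaces over the algebraic closure. We use only the Leibniz rule (Lemma \ref{le:leibniz}), and obtain a stronger statement: the pair $(\g,A)$ is perfect whenever $\g=[\g,\g]$.

The second main theorem \cite[Theorem 5.12]{BR} concerns the normalizer $G_{\g,A}(\FF)$ of $(\g,A)(\FF)$ in $GL_n(\FF)$, where $\g=sl_2(\kk)\subset A=M_n(\kk)$ acts irreducibly. It says that $\diag(f_1,\dots,f_n)$ lies in this group exactly when the $k$-th difference of the sequence $f_if_{i+1}^{-1}$ lies in $I_k$ for $1\le k\le n-2$. The original proof rests on three families of identities for noncommutative difference derivatives. We need none of them. Instead we use the fact that a certain quotient of $\FF\otimes A$ contains neither the trivial nor the adjoint representation of $sl_2(\kk)$. The argument does not require the matrix to be diagonal, so it also proves \cite[Conjecture 5.26]{BR}.

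Here is the plan of the note.

$\bullet$ Section \ref{sect:filtration} proves the few facts about the ideals $I_k$ that we use.

$\bullet$ Section \ref{sect:upper} gives the upper bound for $(\g,A)(\FF)$.

$\bullet$ Section \ref{sect:perfect} completes the proof of the first main theorem.

$\bullet$ Section \ref{sect:groups} proves the second main theorem and the conjecture.

All algebras and tensor products are over a field $\kk$ of characteristic zero, and $\FF$ need not have a unit until Section \ref{sect:groups}. Products and brackets of subspaces denote linear spans. No result of \cite{BR} is assumed. We use only Weyl's theorem (finite-dimensional modules over a semisimple Lie algebra are completely reducible) and, in the last section, the weight structure of the simple $sl_2(\kk)$-modules; see \cite[Chapter III]{J}.

\section{The commutator filtration}
\label{sect:filtration}

Define subspaces $J_k\subset I_k$ of $\FF$, $k\ge0$, by
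$$J_0=\FF,\qquad I_k=J_k+\FF J_k,\qquad J_{k+1}=[\FF,I_k].$$
By construction each $I_k$ is a left ideal. The following facts are well known; compare \cite[\S1.1]{K} and \cite[\S1]{BR}.

\begin{lemma}
\label{le:filtration}
For all $k,p,q\ge0$:

\noindent (a) $I_{k+1}\subset I_k$ and $[\FF,J_k]\subset J_{k+1}\subset J_k$.

\noindent (b) $I_pI_q\subset I_{p+q}$. In particular, $I_p$ is a two-sided ideal.

\noindent (c) $I_k$ is the sum of all products $\FF^{(\lambda_1)}\cdots\FF^{(\lambda_\ell)}$ with $\lambda_1+\cdots+\lambda_\ell=k$, where $\FF^{(0)}=\FF$ and $\FF^{(i+1)}=[\FF,\FF^{(i)}]$.
\end{lemma}

\begin{proof}
(a) We have $J_1\subset J_0$. If $J_{k+1}\subset J_k$, then $I_{k+1}\subset I_k$, and hence $J_{k+2}\subset J_{k+1}$. Also $[\FF,J_k]\subset[\FF,I_k]=J_{k+1}$.

(b) Use induction on $p$, the case $p=0$ being known. For $s\in\FF$, $a\in I_{p-1}$, $b\in I_q$,
$$[s,a]b=[s,ab]-a[s,b]\in[\FF,I_{p+q-1}]+I_{p-1}I_{q+1}\subset I_{p+q}.$$
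Thus the left ideal $I_{p+q}$ contains $J_pI_q$, and so it contains $I_pI_q$.

(c) Call the sum $K_k$. Since $\FF^{(i)}\subset I_i$, part (b) gives $K_k\subset I_k$. Conversely, $K_0=\FF$, each $K_k$ is a left ideal, and $[\FF,K_k]\subset K_{k+1}$ by the Leibniz rule. Hence $I_k\subset K_k$ by induction.
\end{proof}

Part (c) serves only to identify our $I_k$ with the ideals defined in \cite[\S1]{BR}. Part (b) is not used again until Section \ref{sect:groups}.

\section{Current Lie algebras and their upper bound}
\label{sect:upper}

Fix a \emph{compatible pair} $(\g,A)$, that is, a Lie subalgebra $\g$ of a unital associative algebra $A$. For $m\ge1$ we have $[\g,\g^m]\subset\g^m$, and permuting the factors in a product of $m+1$ elements of $\g$ changes that product by an element of $\g^m$.

We write $L=(\g,A)(\FF)$ for the Lie subalgebra of $\FF\otimes A$ generated by $\FF\otimes\g$, and
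$$\widetilde L=\sum_{k\ge0}\Bigl(J_k\otimes\g^{k+1}+I_k\otimes[\g,\g^{k+1}]\Bigr)$$
for the right hand side of \eqref{eq:intro}; the term with $k=0$ is $\FF\otimes\g$. The bracket of $\FF\otimes A$ is
\begin{equation}
\label{eq:bracket}
[s\otimes x,t\otimes a]=st\otimes xa-ts\otimes ax=st\otimes[x,a]+[s,t]\otimes ax.
\end{equation}

\begin{proposition}
\label{pr:upper}
$L\subset\widetilde L$ for every compatible pair.
\end{proposition}

\begin{proof}
We have $\widetilde L\subset\sum_k I_k\otimes\g^{k+1}$, and by \eqref{eq:bracket}
$$[\FF\otimes\g,\,I_k\otimes\g^{k+1}]\subset I_k\otimes[\g,\g^{k+1}]+J_{k+1}\otimes\g^{k+2}\subset\widetilde L.$$
So $\widetilde L$ contains all brackets $[y_1,[y_2,\dots,[y_{r-1},y_r]\dots]]$ with $y_i\in\FF\otimes\g$, and these span $L$.
\end{proof}

\section{Perfect pairs and the lower bound}
\label{sect:perfect}

We recall two definitions from \cite{BR}.

\begin{definition}
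The pair $(\g,A)$ is \emph{perfect} if $\g^{k+1}=[\g,\g^k]\g+(\g^k\cap\g^{k+1})$ for all $k\ge2$. Since $[\g,\g^k]\g\subset\g^{k+1}$, this is the same as
\begin{equation}
\label{eq:perfect}
\g^{k+1}\subset[\g,\g^k]\g+\g^k\qquad(k\ge2).
\end{equation}
\end{definition}

\begin{definition}
A Lie algebra $\overline\g$ over the algebraic closure $\overline\kk$ is \emph{strongly graded} if, for some $h_0\in\overline\g$, it is the sum of the eigenspaces $\overline\g_c$ of $\ad h_0$, and $\overline\g_0=\sum_{c\ne0}[\overline\g_c,\overline\g_{-c}]$.
\end{definition}

The next statement is \cite[Theorem 4.3]{BR}, with a weaker hypothesis in part (b).

\begin{maintheorem}
\label{th:perfect}
Let $(\g,A)$ be a compatible pair and $\FF$ an associative algebra.

\noindent (a) If $(\g,A)$ is perfect, then $L=\widetilde L$; that is, \eqref{eq:intro} holds.

\noindent (b) If $\g=[\g,\g]$, then $(\g,A)$ is perfect. This applies in particular when $\overline\kk\otimes\g$ is strongly graded.

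\noindent (c) If $\g$ is semisimple, then
$$L=\FF\otimes\g+\sum_{k\ge2}\Bigl(I_{k-1}\otimes[\g,\g^k]+[\FF,I_{k-2}]\otimes Z_k\Bigr),$$
where $Z_k$ is the intersection of $\g^k$ with the center of the algebra $\sum_{i\ge1}\g^i$.
\end{maintheorem}

\begin{proof}
We use two lemmas, each proved by an averaging. The statement of the first is that of \cite[Proposition 4.4(b)]{BR}.

\begin{lemma}
\label{le:cyclic}
Let $m\ge1$, and let $J\subset\FF$ be a subspace with $[\FF,J]\subset J$ and $J\otimes\g^m\subset L$. Then $L$ contains $[\FF,J]\otimes\g^{m+1}$ and $(J+\FF J)\otimes[\g,\g^m]$.
\end{lemma}

\begin{proof}
Take $s\in\FF$, $t\in J$ and $x_0,\dots,x_m\in\g$. Let $w_i=x_ix_{i+1}\cdots x_{i+m}$, with indices modulo $m+1$. Bracketing $s\otimes x_i$ with $t\otimes x_{i+1}\cdots x_{i+m}\in L$ gives
\begin{equation}
\label{eq:shift}
st\otimes w_i\equiv ts\otimes w_{i+1}\pmod L.
\end{equation}
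Summing over $i$, we get $\sum_i[s,t]\otimes w_i\equiv0$. The $m+1$ summands are congruent to each other, because $[s,t]\in J$ and $w_i-w_j\in\g^m$. So each of them lies in $L$, which is the first claim.

We may therefore replace $ts$ by $st$ in \eqref{eq:shift}. This shows that $L$ contains
$$st\otimes(w_0-w_1)=st\otimes[x_0,x_1\cdots x_m].$$
Together with $J\otimes[\g,\g^m]\subset J\otimes\g^m\subset L$, this is the second claim.
\end{proof}

\begin{lemma}
\label{le:leibniz}
$[\g,\g]\g^k\subset[\g,\g^k]\g+\g^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Call the right hand side $N$. For $y,x_0,\dots,x_k\in\g$ put $v_i=x_0\cdots[y,x_i]\cdots x_k$ and $v=v_0+\cdots+v_k$. Move the factor $x_i$ to the right end of each $v_j$, $j\ne i$. The Leibniz rule then gives
$$v-v_i\equiv[y,\,x_0\cdots x_{i-1}x_{i+1}\cdots x_k]\,x_i\pmod{\g^k},$$
so $v-v_i\in N$. Summing over $i$, we get $kv\in N$. Hence $v\in N$, and so $v_0=[y,x_0]x_1\cdots x_k\in N$.
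\end{proof}

We turn to the three parts of the theorem.

\smallskip
(a) Suppose that $J_k\otimes\g^{k+1}\subset L$, as is true for $k=0$. Lemma \ref{le:cyclic} with $J=J_k$ gives
\begin{equation}
\label{eq:ideal}
I_k\otimes[\g,\g^{k+1}]\subset L.
\end{equation}
We claim that also $J_{k+1}\otimes\g^{k+2}\subset L$. For $k=0$ this is the first claim of the same lemma. For $k\ge1$, take $s\in\FF$, $x\in\g$, $t\in I_k$ and $a\in[\g,\g^{k+1}]$. By \eqref{eq:bracket} and \eqref{eq:ideal},
$$[s,t]\otimes ax=[s\otimes x,t\otimes a]-st\otimes[x,a]\in L.$$
Thus $L$ contains $J_{k+1}\otimes[\g,\g^{k+1}]\g$. It also contains $J_{k+1}\otimes\g^{k+1}\subset J_k\otimes\g^{k+1}$, so the claim follows from \eqref{eq:perfect}. By induction $\widetilde L\subset L$, and Proposition \ref{pr:upper} gives equality.

\smallskip
(b) If $\g=[\g,\g]$, then Lemma \ref{le:leibniz} is exactly \eqref{eq:perfect}. If $\overline\g=\overline\kk\otimes\g$ is strongly graded, then $[\overline\g,\overline\g]$ contains $\overline\g_0$ and each $\overline\g_c=[h_0,\overline\g_c]$, $c\ne0$. So $\overline\g=[\overline\g,\overline\g]$, and therefore $\g=[\g,\g]$.

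\smallskip
(c) Here $\g=[\g,\g]$, so $L=\widetilde L$ by (a) and (b). The space of invariants of the finite-dimensional $\g$-module $\g^k$ is $Z_k$, so $\g^k=[\g,\g^k]\oplus Z_k$ by Weyl's theorem. Substitute this into the term $J_{k-1}\otimes\g^k$ of $\widetilde L$, and absorb $J_{k-1}\otimes[\g,\g^k]$ into $I_{k-1}\otimes[\g,\g^k]$. This completes the proof.
\end{proof}

\begin{remark}
Reordering factors gives $[\g,\g^k]\g\subset[\g,\g]\g^k+\g^k$. So, by Lemma \ref{le:leibniz}, condition \eqref{eq:perfect} says that $\g^{k+1}\subset[\g,\g]\g^k+\g^k$. The case $k=2$ implies the others, on multiplying by $\g$ on the right. Thus perfectness is the single condition $\g^3\subset[\g,\g]\g^2+\g^2$.
\end{remark}

\section{Current groups}
\label{sect:groups}

From now on $\FF$ is unital, $n\ge2$, and $A=M_n(\kk)$ is identified with $1\otimes A\subset\FF\otimes A=M_n(\FF)$. Let $\g\cong sl_2(\kk)$ be spanned by
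$$E=\sum_{i=1}^{n-1}iE_{i,i+1},\qquad H=\sum_{i=1}^n(n+1-2i)E_{ii},\qquad F=\sum_{i=1}^{n-1}(n-i)E_{i+1,i},$$
where the $E_{ij}$ are the matrix units. The \emph{current group} is
$$G=G_{\g,A}(\FF)=\{X\in GL_n(\FF):XLX^{-1}=L\}.$$

Under $\ad\g$, the matrix $E^j$, $0\le j<n$, generates a simple module $V_{2j}$ of highest weight $2j$. Counting dimensions gives $A=V_0\oplus V_2\oplus\cdots\oplus V_{2n-2}$; we put $V_{2j}=0$ for $j\ge n$. The submodule $U_k=\kk+\g+\cdots+\g^k$ contains $1,E,\dots,E^k$ and has no weight above $2k$, so $U_k=V_0\oplus\cdots\oplus V_{2k}$. Hence $V_{2k}\subset[\g,\g^k]\subset V_2\oplus\cdots\oplus V_{2k}$ and $Z_k\subset V_0$ for $k\ge1$. Moreover $Z_2=V_0$, because the Casimir element is a nonzero scalar. Theorem \ref{th:perfect}(c) therefore takes the form (compare \cite[Theorem 4.9]{BR})
\begin{equation}
\label{eq:sl2}
L=[\FF,\FF]\otimes V_0\ \oplus\ \bigoplus_{j=1}^{n-1}I_{j-1}\otimes V_{2j}.
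\end{equation}

\begin{maintheorem}[{\cite[Theorem 5.12]{BR}}]
\label{th:cartan}
Let $D=\diag(f_1,\dots,f_n)$ with $f_i\in\FF^\times$, and put
$$m_i=f_if_{i+1}^{-1},\qquad \Delta_k=\sum_{i=0}^k(-1)^i\binom ki m_{i+1}.$$
Then $D\in G$ if and only if $\Delta_k\in I_k$ for $k=1,\dots,n-2$.
\end{maintheorem}

\begin{proof}
We first give a criterion for arbitrary matrices.

\begin{proposition}
\label{pr:criterion}
Let $X\in GL_n(\FF)$ and $\varphi(Y)=XYX^{-1}$. If $\varphi(E),\varphi(H)\in L$ and $\varphi(F)\in L+I_1\otimes A$, then $X\in G$.
\end{proposition}

\begin{proof}
Put $M=L+\FF\otimes1$. Since $\FF\otimes1$ normalizes $\FF\otimes\g$, and hence $L$, the space $M$ is the Lie algebra generated by $\FF\otimes U_1$. By \eqref{eq:sl2}, $L$ consists of the elements of $M$ with trace in $[\FF,\FF]$. Conjugation preserves the trace modulo $[\FF,\FF]$, so it suffices to show that $M'=\varphi^{-1}(M)$ equals $M$.

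The ideals $A_k=I_k\otimes A$ satisfy $\varphi(A_k)=A_k$. By \eqref{eq:sl2}, $A_{n-2}$ lies in $M$, and hence also in $M'$. Again by \eqref{eq:sl2},
$$N_k:=(M+A_{k+1})\cap A_k=I_k\otimes U_{k+1}+A_{k+1}.$$

\smallskip
\emph{Step 1: $\varphi(N_k)=N_k$.} Let $C$ be the commutative algebra $\FF/I_1$, and let $\overline\varphi$ be the $C$-algebra automorphism of $C\otimes A$ induced by $\varphi$. The image of $L$ in $C\otimes A$ is $C\otimes\g$. So by hypothesis $\overline\varphi$ maps $C\otimes\g$ into itself, and hence maps $C\otimes U_{k+1}$ into itself. The same holds for $\overline\varphi^{\,-1}$, because the diagonal blocks of an invertible block triangular matrix over $C$ have invertible determinants. Thus $\varphi^{\pm1}(U_{k+1})\subset\FF\otimes U_{k+1}+A_1$.

For $t\in I_k$, the element $t\otimes1$ is central modulo $A_{k+1}$. So for $a\in U_{k+1}$, Lemma \ref{le:filtration}(b) gives
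$$\varphi^{\pm1}(t\otimes a)\in(t\otimes1)\varphi^{\pm1}(a)+A_{k+1}\subset N_k.$$
This proves Step 1. Applying $\varphi^{-1}$ to the definition of $N_k$, we obtain
\begin{equation}
\label{eq:layers}
(M'+A_{k+1})\cap A_k=N_k.
\end{equation}

\smallskip
\emph{Step 2: $M\subset M'$.} The Lie algebra $M'$ contains $\bb=\kk E+\kk H$, so it is a $\bb$-module. By \eqref{eq:layers} we have isomorphisms of $\bb$-modules
$$(M'+A_k)/(M'+A_{k+1})\cong A_k/N_k\cong(I_k/I_{k+1})\otimes(A/U_{k+1}).$$
The last module is a direct sum of copies of the $V_{2j}$ with $j\ge2$, and every $\bb$-homomorphism $U_1\to V_{2j}$ with $j\ge2$ is zero. Indeed, $U_1$ is generated over $\bb$ by $1$ and $F$. The first has weight $0$ and is killed by $\ad E$; the second has weight $-2$ and is killed by $(\ad E)^3$. For $j\ge2$, the module $V_{2j}$ has no nonzero vector of either kind.

Consequently, for $u\in\FF$, the inclusion $u\otimes U_1\subset M'+A_k$ implies $u\otimes U_1\subset M'+A_{k+1}$. It holds for $k=0$, and so for $k=n-2$. Thus $M'$ contains $\FF\otimes U_1$, and hence $M$.

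\smallskip
\emph{Step 3: $M'\subset M$.} Suppose that $M'\subset M+A_k$, as is true for $k=0$. By Step 2 and \eqref{eq:layers},
$$M'=M+(M'\cap A_k)\subset M+N_k\subset M+A_{k+1}.$$
Hence $M'\subset M+A_{n-2}=M$.
\end{proof}

It remains to apply the criterion to $D$. We use the basis of \cite[Lemma 5.14]{BR},
$$E^{(k)}=\sum_{i=1}^{n-1}i\binom{i-1}{k}E_{i,i+1},\qquad 0\le k\le n-2.$$
These matrices are linearly independent and have weight $2$. Each $E^{(k)}$ is a polynomial of degree $k$ in $H$, multiplied by $E$, so it lies in $U_{k+1}$. The weight $2$ subspace of $U_{k+1}$ has dimension $k+1$, and therefore has basis $E^{(0)},\dots,E^{(k)}$. By \eqref{eq:sl2}, the weight $2$ subspace of $L$ is $\bigoplus_kI_k\otimes E^{(k)}$.

Newton's interpolation formula $m_i=\sum_{k=0}^{n-2}(-1)^k\binom{i-1}{k}\Delta_k$ gives
$$DED^{-1}=\sum_{i=1}^{n-1}m_i\otimes iE_{i,i+1}=\sum_{k=0}^{n-2}(-1)^k\Delta_k\otimes E^{(k)}.$$
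So $DED^{-1}\in L$ if and only if $\Delta_k\in I_k$ for $k=1,\dots,n-2$. This shows that the condition is necessary.

Conversely, if it holds, then $m_i\equiv m_1\pmod{I_1}$ for all $i$, by Newton's formula. Hence
$$DFD^{-1}=\sum_{i=1}^{n-1}m_i^{-1}\otimes(n-i)E_{i+1,i}\equiv m_1^{-1}\otimes F\pmod{I_1\otimes A}.$$
Since also $DHD^{-1}=H$, Proposition \ref{pr:criterion} gives $D\in G$.
\end{proof}

Proposition \ref{pr:criterion} and the inclusion $\g\subset L$ immediately give the following statement, which is \cite[Conjecture 5.26]{BR}.

\begin{corollary}
For every unital $\FF$, the group $G_{\g,A}(\FF)$ consists of exactly those $X\in GL_n(\FF)$ for which $X\g X^{-1}\subset(\g,A)(\FF)$.
\end{corollary}

\end{document}
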